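\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Disjoint subvarieties of middle dimension on smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^{2n+1}$ be a smooth complex hypersurface of degree
$d$, with $n$ even. We prove that $X$ contains at most $(d-1)^{n+1}+1$
pairwise disjoint subvarieties of dimension $n$, whatever their
degrees and singularities. The bound is attained for every $d$ and
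every even $n$. There is a similar bound for complete intersections.
For two quadrics it is $2n+4$, and it is attained exactly when a
Hadamard matrix of that order exists.
\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset\PP^{2n+1}$ be a smooth hypersurface of degree $d$ over
$\CC$, where $n\geq1$. A \emph{subvariety} will always be closed,
reduced and irreducible, and a linear subvariety of dimension $n$ will
be called an \emph{$n$-plane}. By the Lefschetz hyperplane theorem,
two subvarieties of $X$ of complementary dimensions have to meet,
except possibly when both have dimension $n$. The first instance of
this exception is given by skew lines on surfaces. Barth and Nieto
\cite{BN} studied quartic surfaces on which an orbit of the Heisenberg
group consists of 16 skew lines, and Eklund \cite{E} used these lines
to find the Picard lattice of a very general Heisenberg invariant
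quartic. Nikulin \cite{Nik} had shown that 16 is the maximum for a
smooth quartic. In degree $d\geq4$, Miyaoka \cite{Mi} bounds the number
of skew lines by $2d(d-2)$, while the examples of Rams \cite{Ra} have
$(d-1)^2+1$, a number slightly improved for odd $d$ in \cite{BS}.
Bonnaf\'e \cite{Bo} has shown that Miyaoka's bound is attained in
degree 8, and Yu and Zhu \cite{YZ} give new examples in degrees 5 and
10. For large $d$ a factor of 2 separates the upper and lower bounds.
In higher dimension, the number of $n$-planes on $X$ is finite when
$d\geq3$ \cite{St}, and a smooth cubic fourfold contains at most 405
planes \cite{DIO}.

The question we take up is how badly B\'ezout's theorem can fail on
$X$: how many pairwise disjoint subvarieties of dimension $n$ can a
smooth hypersurface of degree $d$ contain? We answer it for all $d$
and $n$. If $n$ is even, the maximum is exactly
$$(d-1)^{n+1}+1,$$
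see Theorem~\ref{thm:main}. For $d=1$ this is B\'ezout's theorem, and
for $d=2$ it reflects the two rulings of a quadric. The maximum is 9
for cubic fourfolds and 28 for quartic fourfolds. When $d\geq3$ it is
attained on the Klein hypersurface, and every configuration attaining
it consists of $n$-planes. If $n$ is odd and $d\geq2$, an elementary
construction gives infinitely many disjoint subvarieties. The upper
bound for even $n$ extends to all smooth complete intersections
(Theorem~\ref{thm:ci}), and for two quadrics its sharpness is
equivalent to the existence of a Hadamard matrix of order $2n+4$
(Theorem~\ref{thm:hadamard}). We do not determine the maximal number
of disjoint $n$-planes for odd $n$. In particular, the gap for skew
lines on surfaces remains.

To our knowledge the bound is new even for $n$-planes. The closest
earlier result belongs to finite geometry. De Beule and Metsch
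\cite{DM} for $n=2$, and Vanhove \cite{Va} for all even $n$, proved
that the Hermitian hypersurface of degree $q+1$ in $\PP^{2n+1}$ over
$\mathbb{F}_{q^2}$ has at most $q^{n+1}+1$ pairwise disjoint rational
$n$-planes. Vanhove uses a positivity property of the association
scheme of this particular hypersurface. Here that role is played by
the Hodge--Riemann relations, which have been applied to cycles of
middle dimension on hypersurfaces before, for instance in \cite{MPSW}.
By themselves they bound the number of disjoint subvarieties by the
middle Betti number, which is about $(d-1)^{2n+2}/d$. To reach the
exact value we prove a sharp estimate for the self-intersection number
of an arbitrary subvariety in terms of its degree. The estimate rests
on the join construction of St\"uckrad and Vogel and on van Gastel's
comparison of it with Segre classes \cite{FOV,vG}.

The extremal examples are constructed in Section~\ref{sec:klein}, and
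Section~\ref{sec:background} collects notation and background.
Section~\ref{sec:self} contains the estimate for self-intersection
numbers, from which the main theorems are deduced in
Section~\ref{sec:disjoint}. Intersections of two quadrics are the
subject of Section~\ref{sec:quadrics}, and Section~\ref{sec:odd} deals
with odd $n$.

\section{The Klein hypersurfaces} \label{sec:klein}

\subsection{The equation}
Let $d\geq3$, $q=d-1$ and $m\geq1$. We use coordinates $x_i,y_i$ on
$\PP^{2m-1}$, indexed by $i\in\ZZ/m\ZZ$, and put
$$F_m=\sum_{i\in\ZZ/m\ZZ}\bigl(x_i^qy_{i+1}-y_i^qx_{i+1}\bigr),
\qquad K_m=\{F_m=0\}\subset\PP^{2m-1}.$$
Suppose that $m$ is odd. For $j\in\ZZ/2m\ZZ$, write $z_j=x_j$ if $j$ is
even and $z_j=y_j$ if $j$ is odd. Then
$F_m=\sum_j(-1)^jz_j^qz_{j+1}$, and after rescaling the coordinates
$K_m$ becomes the \emph{Klein hypersurface}
$$z_0^{d-1}z_1+z_1^{d-1}z_2+\dots+z_{2m-1}^{d-1}z_0=0.$$

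\begin{lemma} \label{lemma:smooth}
For every $m\geq1$, the hypersurface $K_m$ is smooth.
\end{lemma}
\begin{proof}
Let $\sigma$ be the permutation of the variables given by
$\sigma(x_i)=y_{i+1}$ and $\sigma(y_i)=x_{i+1}$. Then $F_m=\sum_zM_z$,
where $z$ runs over the variables and $M_z=\pm z^q\sigma(z)$. For
$w=\sigma(z)$ we have
$$\frac{\partial F_m}{\partial w}=\pm z^q\pm qw^{q-1}\sigma(w),\qquad
w\frac{\partial F_m}{\partial w}=M_z+qM_w.$$
At a singular point, $M_z=-qM_{\sigma(z)}$ for all $z$. Since
$\sigma^{2m}$ is the identity, this gives $M_z=q^{2m}M_z$, and so every
$M_z$ vanishes. Choose a variable $z$ that is non-zero at the point.
Then $w=\sigma(z)$ vanishes there. Because $q\geq2$, it follows that
$\partial F_m/\partial w=\pm z^q\neq0$, a contradiction.
\end{proof}

\subsection{The linear subspaces}
The following construction is modelled on the skew lines of Rams
\cite{Ra}. For each of the $q^m$ complex solutions $a$ of $a^{q^m}=a$,
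let
$$\Lambda_a=\{y_i=a^{q^i}x_i,\ 0\leq i\leq m-1\},$$
and let $\Lambda_\infty=\{x_0=\dots=x_{m-1}=0\}$.

\begin{proposition} \label{prop:planes}
These $q^m+1$ linear spaces of dimension $m-1$ lie on $K_m$ and are
pairwise disjoint.
\end{proposition}
\begin{proof}
Put $a_i=a^{q^i}$. The equation for $a$ ensures that $a_{i+1}=a_i^q$
for all $i\in\ZZ/m\ZZ$. On $\Lambda_a$, the $i$th summand of $F_m$ is
therefore $(a_{i+1}-a_i^q)x_i^qx_{i+1}=0$. Clearly $\Lambda_\infty$
lies on $K_m$ and meets no $\Lambda_a$. Let $b\neq a$ be another
solution. If $a_i=b_i$ for some $0\leq i\leq m-1$, then raising to the
power $q^{m-i}$ gives $a=b$. Thus $a_i\neq b_i$ for all $i$, and the
equations of $\Lambda_a$ and $\Lambda_b$ together force $x=y=0$.
\end{proof}

\section{Complete intersections, cohomology and Segre classes}
\label{sec:background}
In this section and the next two, $X\subset\PP^N$ is a smooth complete
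intersection of dimension $2n\geq2$, cut out by hypersurfaces of degrees
$d_1,\dots,d_c\geq2$. Here $c\geq1$ and $N=2n+c$. Let
$D=d_1\cdots d_c$ be the degree of $X$, let $h$ be the hyperplane class
and put $q_j=d_j-1$. The total Chern class of $X$ is
\begin{equation} \label{eq:chern}
c(T_X)=\frac{(1+h)^{2n+c+1}}{\prod_j(1+d_jh)}.
\end{equation}

Let $A(X)\subseteq H^{2n}(X,\RR)$ be the real span of the classes of
$n$-dimensional subvarieties. The Lefschetz hyperplane theorem gives
$H^{2n-2}(X,\RR)=\RR h^{n-1}$, so the primitive part of
$H^{2n}(X,\RR)$ is the orthogonal complement of $h^n$. Algebraic
classes are of type $(n,n)$ and $h^n\cdot h^n=D>0$. The Hodge--Riemann
relations (\cite{Vo} Theorem 6.32) therefore take the following form.

\begin{proposition} \label{prop:HR}
If $\alpha\in A(X)$ is non-zero and $\alpha\cdot h^n=0$, then
$(-1)^n\alpha^2>0$. In particular, the intersection form on $A(X)$ is
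positive definite when $n$ is even.
\end{proposition}

We attach to $X$ a sequence of integers $\lambda_k$ by
\begin{equation} \label{eq:lambda}
\sum_{k\geq0}\lambda_kt^k=\frac{1}{(1-t)\prod_j(1+q_jt)},
\end{equation}
and we put $\lambda_{-1}=0$. For a hypersurface of degree $d=q+1$,
\begin{equation} \label{eq:lambdahyp}
\lambda_k=\frac{1-(-q)^{k+1}}{d}.
\end{equation}

\begin{lemma} \label{lemma:lambda}
The numbers $\lambda_k$ have the following properties.
\begin{enumerate}
\item $\lambda_k$ is the coefficient of $u^k$ in
  $(1+u)^{c+k}/\prod_j(1+d_ju)$.
\item $\lambda_k\leq0$ for odd $k$, and
  $1=\lambda_0\leq\lambda_2\leq\lambda_4\leq\cdots$. The inequalities
  in this chain are strict unless $X$ is a quadric hypersurface.
\end{enumerate}
\end{lemma}
\begin{proof}
With $t=u/(1+u)$ we have $(1+d_ju)/(1+u)=1+q_jt$ and
$du/u=dt/(t(1-t))$. Hence
$$\frac{(1+u)^{c+k}}{\prod_j(1+d_ju)}\,\frac{du}{u^{k+1}}
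=\frac{1}{(1-t)\prod_j(1+q_jt)}\,\frac{dt}{t^{k+1}},$$
and the first claim follows by taking residues at the origin.

For the second claim, write $\prod_j(1-q_jt)^{-1}=\sum_ka_kt^k$. Then
$\lambda_k=\sum_{i\leq k}(-1)^ia_i$, so that
$\lambda_k-\lambda_{k-2}=(-1)^k(a_k-a_{k-1})$ for $k\geq1$. The
differences $a_k-a_{k-1}$ are the coefficients of
$$\Bigl(1+\frac{(q_1-1)t}{1-q_1t}\Bigr)\prod_{j\geq2}\frac{1}{1-q_jt}.$$
They are non-negative, and they are all positive if $q_1\geq2$ or
$c\geq2$. It remains to note that $\lambda_{-1}=0$ and $\lambda_0=1$.
\end{proof}

We also need three facts about the Segre class $s(S,V)$ of a closed
subscheme $S$ of a variety $V$, where $S\neq V$. They are Corollary
4.2.2, Section 4.3 and Proposition 6.1(a) of \cite{F}, respectively.

\begin{proposition} \label{prop:segre}
Let $S\subset V$ be as above.
\begin{enumerate}
\item If $E$ is the exceptional divisor of the blow-up of $V$ along
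  $S$ and $\eta:E\to S$ is the projection, then
  $s(S,V)=\sum_{j\geq0}\eta_*((-E)^j\cap[E])$.
\item The coefficient in $s(S,V)$ of an irreducible component of $S$
  is the multiplicity of $V$ along $S$ at that component. It is a
  positive integer, equal to $1$ if $S$ and $V$ are both smooth at the
  generic point of the component.
\item Let $i:Y\to U$ be a regular embedding with normal bundle
  $\mathcal{N}$, let $V\subset U$ be a subvariety whose dimension is
  the rank of $\mathcal{N}$, and let $S=i^{-1}(V)$. Then $i^*[V]$ is
  the zero-dimensional part of $c(\mathcal{N})\cap s(S,V)$.
\end{enumerate}
\end{proposition}

\section{The self-intersection number} \label{sec:self}
We will express any intersection number in the middle dimension of $X$
as a combination of the $\lambda_k$ with non-negative coefficients.
The coefficients are the degrees of the St\"uckrad--Vogel cycles of the
intersection in $\PP^N$, compare \cite{FOV,vG}. We define them
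directly, so that no result on these cycles is needed.

\begin{proposition} \label{prop:formula}
Let $Z,W\subset X$ be subvarieties of dimension $n$. There are
integers $v_0,\dots,v_n\geq0$ such that
$$Z\cdot W=\sum_{k=0}^n\lambda_kv_k,\qquad
\sum_{k=0}^nv_k\leq\deg Z\,\deg W.$$
If $Z\cap W$ has dimension $l\geq0$, then $v_l>0$. If $Z=W$, then
$v_n=\deg Z$.
\end{proposition}
\begin{proof}
We may assume that $Z$ and $W$ meet. Write the points of $\PP^{2N+1}$
as $[x:y]$ with $x,y\in\CC^{N+1}$. Let $J\subset\PP^{2N+1}$ be the
ruled join of $Z$ and $W$, whose affine cone is the product of the
affine cones over $Z$ and $W$. It is a variety of dimension $2n+1$ and
degree $\deg Z\deg W$ (\cite{F} Example 8.4.5). Let $S\subset J$ be
the subscheme defined by the linear forms $x_i-y_i$. The map
$[x]\mapsto[x:x]$ identifies the scheme $Z\cap W$ with $S$.

Let $\tilde J$ be the blow-up of $J$ along $S$, with exceptional
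divisor $E$. Denote by $H$ the pull-back of the hyperplane class to
$\tilde J$ and put $\xi=H-E$. The forms $x_i-y_i$ generate the line
bundle with class $\xi$, so both $H$ and $\xi$ are free of base points.
The integers
$$v_k=\int_EH^k\xi^{2n-k},\qquad 0\leq k\leq2n,$$
are thus non-negative. As $H|_E$ is pulled back from $S$, we have
$v_k=0$ for $k>l$, and in particular for $k>n$. Moreover,
$$\sum_kv_k=\int_{\tilde J}(H-\xi)\sum_{k=0}^{2n}H^k\xi^{2n-k}
=\int_{\tilde J}\bigl(H^{2n+1}-\xi^{2n+1}\bigr)\leq\deg J.$$

Since $-E=\xi-H$ and $H^{l+1}$ vanishes on $E$,
$$v_l=\int_EH^l(-E)^{2n-l}.$$
By Proposition~\ref{prop:segre}, this is the degree of the
$l$-dimensional part of $s(S,J)$, and it is positive. If $Z=W$, then
$S\cong Z$ as schemes, and $J$ is smooth at $[x:x]$ whenever $Z$ is
smooth at $[x]$. In that case the multiplicity is 1 and $v_n=\deg Z$.

It remains to compute $Z\cdot W$. Let
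$$U=\{[x:y]\in\PP^{2N+1}:x\neq0,\ y\neq0,\ [x]\in X,\ [y]\in X\}.$$
The projection $p:U\to X\times X$ is a principal $\CC^*$-bundle, so $U$
is smooth and the relative tangent bundle of $p$ is trivial. The map
$i:X\to U$, $[x]\mapsto[x:x]$, is a closed embedding of codimension
$2n+1$, and $p\circ i$ is the diagonal $\Delta$. Consequently
$c(i^*T_U)=c(T_X)^2$, and the normal bundle of $i$ has total Chern
class $c(T_X)$. The variety $p^{-1}(Z\times W)=J\cap U$ is an open
neighborhood of $S$ in $J$, and its inverse image under $i$ is the
scheme $Z\cap W=S$. Functoriality of pull-backs between smooth
varieties gives
$$\Delta^*[Z\times W]=i^*p^*[Z\times W]=i^*[J\cap U].$$
Proposition~\ref{prop:segre} and (\ref{eq:chern}) now show that
\begin{align*}
Z\cdot W
&=\int_E\frac{(1+H)^{2n+c+1}}{\prod_j(1+d_jH)}\cdot\frac{1}{1+H-\xi}\\
&=\sum_{k=0}^{2n}\int_E\frac{(1+H)^{c+k}}{\prod_j(1+d_jH)}\,\xi^{2n-k}.
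\end{align*}
Only the coefficient of $H^k$ contributes to the $k$th term. That term
is therefore $\lambda_kv_k$, by Lemma~\ref{lemma:lambda}.
\end{proof}

\begin{example} \label{ex:planes}
Let $Z$ and $W$ be $n$-planes meeting in a linear space of dimension
$l\geq0$. Then $v_l>0$ and $\sum_kv_k\leq1$, so $Z\cdot W=\lambda_l$.
The same formula holds for disjoint $n$-planes, with $l=-1$. Taking
$Z=W$, we find that an $n$-plane has self-intersection $\lambda_n$.
\end{example}

\begin{corollary} \label{coro:self}
Let $n$ be even and let $Z\subset X$ be a subvariety of dimension $n$
and degree $e$. Then
$$Z^2\leq\lambda_ne+\lambda_{n-2}(e^2-e)\leq\lambda_ne^2.$$
If $X$ is not a quadric hypersurface, then $Z^2=\lambda_ne^2$ if and
only if $Z$ is an $n$-plane.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:formula} with $W=Z$. Then $v_n=e$ and
$v_0+\dots+v_{n-1}\leq e^2-e$. By Lemma~\ref{lemma:lambda},
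$\lambda_k\leq\lambda_{n-2}$ for all $k<n$, and
$0<\lambda_{n-2}\leq\lambda_n$. This proves both inequalities. If $X$
is not a quadric hypersurface, then $\lambda_{n-2}<\lambda_n$, and the
second inequality is strict for $e>1$. The case $e=1$ is
Example~\ref{ex:planes}.
\end{proof}

\section{The number of disjoint subvarieties} \label{sec:disjoint}
Disjoint subvarieties have orthogonal classes. We combine
Corollary~\ref{coro:self} with Bessel's inequality for the vector
$h^n$.

\begin{theorem} \label{thm:ci}
Let $X$ be a smooth complete intersection of dimension $2n$ and degree
$D$, with $n$ even. Let $Z_1,\dots,Z_r\subset X$ be pairwise disjoint
subvarieties of dimension $n$ and degrees $e_1,\dots,e_r$. Then
\begin{equation} \label{eq:weighted}
\sum_{i=1}^r\frac{e_i}{\lambda_n+(e_i-1)\lambda_{n-2}}\leq D,
\end{equation}
and in particular $r\leq D\lambda_n$. If $r=D\lambda_n$ and $X$ is not
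a quadric hypersurface, then all the $Z_i$ are $n$-planes and
$\sum_i[Z_i]=\lambda_nh^n$ in $H^{2n}(X,\RR)$.
\end{theorem}
\begin{proof}
The class $[Z_i]$ is non-zero because $[Z_i]\cdot h^n=e_i$. Hence
$Z_i^2>0$ by Proposition~\ref{prop:HR}. Consider
$$\beta=h^n-\sum_{i=1}^r\frac{e_i}{Z_i^2}[Z_i]\in A(X).$$
As $Z_i\cdot Z_j=0$ for $i\neq j$, the same proposition gives
$$0\leq\beta^2=D-\sum_{i=1}^r\frac{e_i^2}{Z_i^2}.$$
By Corollary~\ref{coro:self},
$$\frac{e_i^2}{Z_i^2}\geq\frac{e_i}{\lambda_n+(e_i-1)\lambda_{n-2}}
\geq\frac{1}{\lambda_n}.$$
This proves (\ref{eq:weighted}) and the bound on $r$. If
$r=D\lambda_n$, then $Z_i^2=\lambda_ne_i^2$ for all $i$, and
$\beta^2=0$. When $X$ is not a quadric hypersurface, the first
condition says that $e_i=1$. The second says that $\beta=0$, which is
the asserted relation.
\end{proof}

\begin{theorem} \label{thm:main}
Let $n\geq2$ be even and let $d\geq2$. The maximal number of pairwise
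disjoint $n$-dimensional subvarieties of a smooth hypersurface of degree
$d$ in $\PP^{2n+1}$ is
$$(d-1)^{n+1}+1.$$
For $d\geq3$ the maximum is attained on the Klein hypersurface, and
every configuration that attains it, on any smooth hypersurface,
consists of $n$-planes.
\end{theorem}
\begin{proof}
Since $n$ is even, (\ref{eq:lambdahyp}) gives
$d\lambda_n=(d-1)^{n+1}+1$. The upper bound and the last assertion
therefore follow from Theorem~\ref{thm:ci}. For $d\geq3$,
Lemma~\ref{lemma:smooth} and Proposition~\ref{prop:planes} show that
$K_{n+1}$ attains the bound. For $d=2$, the quadric
$\sum_{i=0}^nx_iy_i=0$ contains the disjoint $n$-planes $x=0$ and $y=0$.
\end{proof}

The theorem can be restated as a connectedness result.

\begin{corollary}
Let $n$ be even and let $X\subset\PP^{2n+1}$ be a smooth hypersurface
of degree $d\geq2$. A closed algebraic subset of $X$ has at most
$(d-1)^{n+1}+1$ connected components of dimension at least $n$.
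\end{corollary}
\begin{proof}
Choose a subvariety of dimension $n$ in each such component and apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
For a cubic fourfold, $\lambda_0=1$ and $\lambda_2=3$, so
(\ref{eq:weighted}) reads $\sum_ie_i/(e_i+2)\leq3$. There are at most 9
pairwise disjoint surfaces, and at most 6 if none of them is a plane.
For a quartic fourfold the inequality is $\sum_ie_i/(e_i+6)\leq4$, and
the corresponding bounds are 28 and 16.
\end{example}

\section{Intersections of two quadrics} \label{sec:quadrics}
Let $X\subset\PP^{2n+2}$ be a smooth complete intersection of two
quadrics. In suitable coordinates both quadrics are diagonal, and then
the group $G=\{\pm1\}^{2n+3}/\{\pm1\}$ of sign changes acts on $X$. The
$n$-planes on $X$ were described by Reid, see \cite{Re} Chapter 3 and
also \cite{AC} Section 2.

\begin{proposition} \label{prop:reid}
The variety $X$ contains $2^{2n+2}$ linear spaces of dimension $n$, and
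$G$ permutes them simply transitively. If $\Lambda$ is one of them and
$g\in G$ changes the signs of exactly $j\leq n+1$ coordinates, then
$\Lambda\cap g\Lambda$ has dimension $n-j$, where dimension $-1$ means
that it is empty.
\end{proposition}

A \emph{Hadamard matrix} is a square matrix with entries $\pm1$ and
pairwise orthogonal rows.

\begin{theorem} \label{thm:hadamard}
Let $n\geq2$ be even and let $X\subset\PP^{2n+2}$ be a smooth complete
intersection of two quadrics. Then $X$ contains at most $2n+4$ pairwise
disjoint subvarieties of dimension $n$. It contains $2n+4$ such
subvarieties if and only if there is a Hadamard matrix of order $2n+4$.
\end{theorem}
\begin{proof}
Here $D=4$ and $\lambda_n=1-2+3-\dots+(n+1)=n/2+1$. By
Theorem~\ref{thm:ci} the number of subvarieties is at most $2n+4$, and
equality can occur only for $n$-planes.

Fix an $n$-plane $\Lambda\subset X$. Changing $j$ signs gives the same
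element of $G$ as changing the other $2n+3-j$. By
Proposition~\ref{prop:reid}, two sign vectors
$\varepsilon,\varepsilon'\in\{\pm1\}^{2n+3}$ therefore give disjoint
$n$-planes $\varepsilon\Lambda$ and $\varepsilon'\Lambda$ exactly when
they differ in $n+1$ or $n+2$ places.

Suppose that $X$ contains $2n+4$ pairwise disjoint $n$-planes. Since
$2n+3$ is odd, each of them can be written as $\varepsilon\Lambda$ with
the product of the entries of $\varepsilon$ equal to 1. Two of these
vectors differ in an even number of places, and so in $n+2$ places.
Appending an entry 1 to each vector produces the rows of a Hadamard
matrix of order $2n+4$. Conversely, given such a matrix, change the
signs of some rows so that the last column consists of ones, and delete
that column. Any two of the resulting rows differ in $n+2$ places, so
the rows give $2n+4$ pairwise disjoint $n$-planes.
\end{proof}

\begin{remark}
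As $n$ runs through the positive even integers, $2n+4$ runs through the
multiples of 4 from 8 on. Sharpness for all even $n$ is thus equivalent
to Hadamard's conjecture that a matrix exists in every order divisible
by 4. Tensor powers of the Hadamard matrix of order 2 show that the
bound is attained whenever $n+2$ is a power of 2.
\end{remark}

\section{The case of odd $n$} \label{sec:odd}
The planes through a line on a smooth surface cut out a pencil of
disjoint residual curves. This construction extends to every odd $n$.

\begin{proposition} \label{prop:odd}
Let $n$ be odd and let $X\subset\PP^{2n+1}$ be a smooth hypersurface of
degree $d\geq2$ which contains an $n$-plane. Then $X$ contains
infinitely many pairwise disjoint subvarieties of dimension $n$.
\end{proposition}
\begin{proof}
Let the $n$-plane be $l_1=\dots=l_{n+1}=0$, and write the equation of
$X$ as $\sum_il_iA_i=0$. A common zero of all the $l_i$ and $A_i$ would
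be a singular point, so there is none. For $t\in\CC$, let
$Y_t\subset\PP^{2n+1}$ be defined by the $n+1$ equations
$$l_{2j-1}=tl_{2j},\qquad A_{2j}=-tA_{2j-1},\qquad
1\leq j\leq\tfrac{n+1}{2}.$$
Then $Y_t\subset X$ and $\dim Y_t\geq n$. For $t\neq t'$, all the $l_i$
and $A_i$ vanish on $Y_t\cap Y_{t'}$, which is therefore empty. Choose
a subvariety of dimension $n$ in each $Y_t$.
\end{proof}

The proposition applies to smooth quadrics and to $K_{n+1}$, so for odd
$n$ there is no finite maximum in any degree $d\geq2$. For $n$-planes,
a sharp statement holds in every dimension if the parity condition is
placed on the intersections. We regard the empty set as having
codimension $n+1$ in an $n$-plane.

\begin{theorem}
Let $d\geq3$, $n\geq1$, and let $b$ be odd with $1\leq b\leq n+1$. Let
$\Lambda_1,\dots,\Lambda_r$ be $n$-planes on a smooth hypersurface of
degree $d$ in $\PP^{2n+1}$. Suppose that for all $i\neq j$ the
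codimension of $\Lambda_i\cap\Lambda_j$ in $\Lambda_i$ is odd and at
most $b$. Then $r\leq(d-1)^b+1$, and this bound is attained for all
$d$, $n$ and $b$.
\end{theorem}
\begin{proof}
Put $q=d-1$ and $\alpha_i=[\Lambda_i]-h^n/d$, so that
$\alpha_i\cdot h^n=0$. Let $b_{ij}$ be the codimension of
$\Lambda_i\cap\Lambda_j$ in $\Lambda_i$. By Example~\ref{ex:planes} and
(\ref{eq:lambdahyp}),
$$(-1)^nd\,\alpha_i\cdot\alpha_j=(-1)^{b_{ij}}q^{n+1-b_{ij}}.$$
Proposition~\ref{prop:HR}, applied to $\sum_i\alpha_i$, gives
$$0\leq rq^{n+1}-r(r-1)q^{n+1-b},$$
that is, $r\leq q^b+1$.

For sharpness, consider the hypersurface
$$F_b(x,y)+\sum_{j=1}^{n+1-b}(u_j^d-w_j^d)=0$$
in $\PP^{2n+1}$. It is smooth by Lemma~\ref{lemma:smooth}. Add the
equations $u_j=w_j$ to those of each of the $q^b+1$ linear spaces in
Proposition~\ref{prop:planes}. This defines $q^b+1$ linear spaces of
dimension $n$ on the hypersurface, and the intersection of any two has
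codimension exactly $b$ in each.
\end{proof}

\begin{remark}
For odd $n$, two disjoint $n$-planes have $b_{ij}=n+1$, which is even.
The corresponding term in the proof is then positive, and the
inequality gives no information. This is why the method does not
improve Miyaoka's bound for skew lines.
\end{remark}

\end{document}
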